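\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}

\title{Homogeneous halves of Kronecker squares, 3-cycles, and long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bessenrodt and Bowman's classification of the irreducible characters of symmetric groups whose symmetric or anti-symmetric square is homogeneous. The 3-cycles supply a constituent of every non-zero anti-symmetric square, and a few character values then settle the problem. We also include a short, independent proof of their splitting of $[k,k]^2$.
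\end{abstract}

\maketitle

\section{Introduction}

Let $[\la]$ be the irreducible complex character of the symmetric group $S_n$ labelled by $\la\vdash n$. Interchanging the two tensor factors splits its Kronecker square into a symmetric and an anti-symmetric part,
\[
[\la]^2=S^2[\la]+A^2[\la].
\]
No general positive combinatorial rule for decomposing either part is known. One can still ask when a part is irreducible or, more generally, \emph{homogeneous}, that is, a multiple of one irreducible character. Questions of this kind arise in the study of maximal subgroups of classical groups.

\subsection{The classification of homogeneous squares}
If $\la$ is \emph{linear}, that is, $(n)$ or $(1^n)$, then $S^2[\la]=[n]$ and $A^2[\la]=0$. The remaining cases are covered by the main theorem of Bessenrodt and Bowman \cite[Theorem~A]{BB}.

\begin{mainA}
Let $\la\vdash n$ be non-linear. Then $S^2[\la]$ is not homogeneous, and $A^2[\la]$ is homogeneous if and only if $\la$ or its conjugate is one of $(n-1,1)$, $(2^2)$, $(3^2)$. In these cases the anti-symmetric square is irreducible:
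\[
A^2[n-1,1]=[n-2,1^2],\qquad A^2[2^2]=[1^4],\qquad A^2[3^2]=[3,1^3].
\]
\end{mainA}

The proof in \cite{BB} treats hooks, two-part partitions, rectangles and all other shapes separately, and leaves $n\le 9$ to a direct check. It draws on the splitting of hook squares \cite{MW}, the splitting of $[k,k]^2$, formulae for constituents of small depth, and an identity coming from 2-modular character theory.

We need none of these results, and we do not divide the argument according to the shape of $\la$. The differences $x-x^{-1}$, for $x$ a 3-cycle, show that $A^2[\la]$ contains $[n-2,1^2]$ or $[n-3,1^3]$. If it is a multiple of one of them, its value on an $n$-cycle forces the multiplicity to be $1$. In the first case the transpositions act, up to sign, as reflections. In the second case $n\in\{4,6\}$, essentially because an anti-symmetric square cannot be negative on a permutation of odd order. The whole proof is contained in Sections~\ref{sec:prelim}--\ref{sec:hom}.

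\subsection{Two-row rectangles}
The longest ingredient of the original proof is the following result \cite[Theorem~B]{BB}, which answered a question of Manivel \cite{Man}. Our proof of Theorem~A does not use it, but it too has a short proof, which we give in Section~\ref{sec:kk}. Write $E_4(n)$ for the set of partitions $(\al_1,\al_2,\al_3,\al_4)$ of $n$ with all four entries even (zero is allowed), and $O_4(n)$ for the set of those with all four entries odd.

\begin{mainB}
For $n=2k$ we have
\[
S^2[k,k]=\sum_{\al\in E_4(n)}[\al],\qquad A^2[k,k]=\sum_{\al\in O_4(n)}[\al].
\]
Consequently the $k$-th Catalan number equals $\sum_{\al\in E_4(n)}[\al](1)-\sum_{\al\in O_4(n)}[\al](1)$.
\end{mainB}

\subsection{Earlier work}
Homogeneous Kronecker products were classified by Bessenrodt and Kleshchev \cite{BK}. Irreducible symmetric and anti-symmetric squares for alternating groups were classified by Magaard and Malle \cite{MM}. Finding constituents of $\mathrm{End}(V)$ from explicit elements of the group algebra is an established technique in work on irreducible tensor products. Closest to our Lemma~\ref{lem:hook} is Morotti \cite{Mor}, who constructs maps from the Specht module of shape $(n-3,1^3)$ to $\mathrm{End}(V)$. The differences of 3-cycles, and their alternating behaviour, also appear in work of Burman and Kulishov \cite{BuKu}. Our contribution is to combine this device with evaluation on long cycles. The easy argument for $S^2[\la]$ is the one in \cite{BB}.

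Section~\ref{sec:kk} follows Manivel's computation of the unsplit square $[k,k]^2$ by Schur--Weyl duality and a dense orbit \cite{Man}; we only keep track, in addition, of the interchange of the two factors. An outline of another proof of Theorem~B, due to Stembridge, is acknowledged in \cite{BB}. We have not seen it, and we claim no priority for that section.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations and their squares}
We use the following textbook facts \cite{FH,JK}. Each $[\la]$ is integer-valued and is afforded by real orthogonal matrices. Conjugating $\la$ multiplies $[\la]$ by the sign character. For any character $\chi$,
\begin{equation}\label{eq:A}
2\,(A^2\chi)(g)=\chi(g)^2-\chi(g^2).
\end{equation}
In particular, conjugating $\la$ does not change $A^2[\la]$.

Put $\eta_k=[n-k,1^k]$ for $0\le k<n$, and $\eta_n=0$. The permutation module $\C^n$ has character $\eta_0+\eta_1$, and $\eta_k$ is the $k$-th exterior power of $\eta_1$ \cite[Proposition~3.12 and Exercise~4.6]{FH}. Thus $\eta_k(1)=\binom{n-1}{k}$, and $\Lambda^k\C^n$ has character $\eta_{k-1}+\eta_k$ for $1\le k\le n$.

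\subsection{Values on long cycles}
The Murnaghan--Nakayama rule \cite[2.4.7]{JK} states that if $g$ is the disjoint product of an $r$-cycle and $h\in S_{n-r}$, then $[\la](g)=\sum\pm[\mu](h)$. Here $\mu$ runs over the partitions obtained from $\la$ by removing a rim hook of length $r$. There are at most $n/r$ terms, because the number of hook lengths of $\la$ divisible by $r$ is the $r$-weight of $\la$ \cite[2.7.40]{JK}.

\begin{lem}\label{lem:values}
\begin{enumerate}
\item If every cycle of $g\in S_n$ has length greater than $k$, then $\eta_k(g)=(-1)^k$.
\item If $\la\vdash n$ and $c$ is an $n$-cycle, then $|[\la](c)|\le1$ and $|[\la](c^2)|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $1\le j\le k$, the permutation $g$ stabilises no $j$-element subset of $\{1,\dots,n\}$, so its trace on $\Lambda^j\C^n$ is zero. Hence $\eta_j(g)=-\eta_{j-1}(g)$.

(2) The rule with $r=n$ gives the first bound. If $n$ is odd, then $c^2$ is again an $n$-cycle. If $n=2r$, then $c^2$ has cycle type $(r,r)$. So $[\la](c^2)$ is a sum of at most two terms, each of absolute value at most $1$ by the first bound for $S_r$.
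\end{proof}

\section{Splitting the square: A hook constituent}\label{sec:hook}

\begin{lem}\label{lem:hook}
If $\la\vdash n$ is non-linear, then $A^2[\la]$ has $[n-2,1^2]$ or $[n-3,1^3]$ as a constituent.
\end{lem}

\begin{proof}
Note that $n\ge3$. Let $\rho$ be a representation by orthogonal matrices affording $[\la]$. Then $A^2[\la]$ is afforded by the skew-symmetric matrices, on which $g$ acts by
\[
X\longmapsto\rho(g)X\rho(g)^{T}=\rho(g)X\rho(g)^{-1}.
\]
For distinct $i,j,l$ and the 3-cycle $x=(i\;j\;l)$, the matrix $\rho(x)-\rho(x^{-1})$ is skew-symmetric, and it changes sign when two of $i,j,l$ are exchanged. Therefore
\[
e_i\wedge e_j\wedge e_l\longmapsto\rho(x)-\rho(x^{-1})
\]
defines an $S_n$-homomorphism from $\Lambda^3\C^n$ to the skew-symmetric matrices. If it were zero, every 3-cycle $x$ would satisfy $\rho(x)^2=1=\rho(x)^3$. Then $\rho$ would be trivial on the alternating group, and $\la$ would be linear. So the map is non-zero, and $A^2[\la]$ shares a constituent with the character $\eta_2+\eta_3$ of $\Lambda^3\C^n$.
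\end{proof}

\section{Homogeneous symmetric and anti-symmetric squares}\label{sec:hom}

\begin{proof}[Proof of Theorem A]
Put $\chi=[\la]$ and $d=\chi(1)\ge2$. The trivial character occurs exactly once in $\chi^2$, and it lies in $S^2\chi$ because $\chi$ is afforded by orthogonal matrices. As $S^2\chi$ has degree $\binom{d+1}{2}>1$, it is not homogeneous.

Now suppose that $A^2\chi$ is homogeneous. By Lemma~\ref{lem:hook}, $A^2\chi=m\eta_k$ with $m\ge1$, $k\in\{2,3\}$ and $k<n$. By \eqref{eq:A} and Lemma~\ref{lem:values}(1),
\begin{equation}\label{eq:key}
\chi(g)^2-\chi(g^2)=(-1)^k\,2m\qquad\text{if all cycles of $g$ are longer than $k$.}
\end{equation}
Taking $g$ to be an $n$-cycle gives $2m\le3$, by Lemma~\ref{lem:values}(2). Hence $m=1$, and so
\begin{equation}\label{eq:deg}
\binom d2=\binom{n-1}{k}.
\end{equation}

\smallskip
\noindent\textbf{The case $k=2$.}
Here $d=n-1$ and $A^2\chi=A^2\eta_1$. Evaluating \eqref{eq:A} at a transposition $t$ gives $\chi(t)^2=\eta_1(t)^2=(d-2)^2$. After conjugating $\la$ if necessary, we have $\chi(t)=d-2$, so each transposition fixes a hyperplane pointwise. The subgroup $S_{n-1}$ is generated by $n-2$ transpositions, and $n-2<d$, so it fixes a non-zero vector. By Frobenius reciprocity, $\chi$ is a constituent of the permutation character $\eta_0+\eta_1$. Thus $\la=(n-1,1)$.

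\smallskip
\noindent\textbf{The case $k=3$.}
If $g$ has odd order, then $g^2$ is conjugate to $g$, and $\chi(g)^2-\chi(g^2)=\chi(g)(\chi(g)-1)\ge0$ because $\chi(g)$ is an integer. So by \eqref{eq:key}, no element of $S_n$ has all its cycles of odd length greater than $3$. The cycle types $(n)$ and $(n-5,5)$ now exclude all odd $n$ and all even $n\ge10$. For $n=4,6,8$, equation \eqref{eq:deg} reads $\binom d2=1,10,35$ respectively, and the last of these has no solution. Hence $(n,d)$ is $(4,2)$ or $(6,5)$. Up to conjugation, the partitions with these degrees are $(2^2)$, $(5,1)$ and $(3^2)$, all of which are listed in the theorem.

\smallskip
It remains to prove the three identities. The first is $A^2\eta_1=\eta_2$. For the other two we use Lemma~\ref{lem:hook}. The character $A^2[2^2]$ has degree $1$, while $[2,1^2]$ has degree $3$, so $A^2[2^2]=[1^4]$. The characters $A^2[3^2]$, $[4,1^2]$ and $[3,1^3]$ all have degree $10$, so the first equals one of the other two. The case $k=2$ rules out $[4,1^2]$.
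\end{proof}

\section{Splitting the square: Two-row rectangles}\label{sec:kk}

This section is independent of Sections~\ref{sec:hook} and~\ref{sec:hom}. We use Schur--Weyl duality \cite[Lectures~6 and~15]{FH}: for a finite-dimensional complex vector space $X$,
\[
X^{\otimes n}\cong\bigoplus_{\al} S^\al\otimes\Sch_\al X
\]
as a module for $S_n\times\GL(X)$. Here $\al$ runs over the partitions of $n$ with at most $\dim X$ parts, $S^\al$ affords $[\al]$, and $\Sch_\al X$ is irreducible of highest weight $\al$. The next lemma is classical, and we include its proof.

\begin{lem}\label{lem:orth}
Let $W$ be a four-dimensional complex vector space with a non-degenerate symmetric bilinear form. Let $\al=(\al_1,\dots,\al_4)$ be a partition and let $e\in\{0,1\}$. The multiplicity of $\det^e$ in the restriction of $\Sch_\al W$ to $\Or(W)$ is $1$ if $\al_i\equiv e\pmod 2$ for all $i$, and is $0$ otherwise.
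\end{lem}

\begin{proof}
Since $\Or(W)$ is reductive, it suffices to count the linear forms $\varphi$ on $\Sch_\al W$ such that $\varphi\circ g=\det(g)^e\varphi$ for all $g\in\Or(W)$. Fix an orthonormal basis $w_1,\dots,w_4$, let $B\subset\GL(W)$ be the upper triangular subgroup, and let $v$ be a highest weight vector.

By the Gram--Schmidt process, $\Or(W)B$ is dense in $\GL(W)$. So $\Or(W)v$ spans $\Sch_\al W$, and $\varphi$ is determined by $\varphi(v)$. The multiplicity is therefore at most $1$. The reflection negating $w_i$ multiplies $v$ by $(-1)^{\al_i}$, so $\varphi\ne0$ forces $\al_i\equiv e\pmod2$ for all $i$.

Conversely, assume these congruences. Put $\al_5=0$ and realise $\Sch_\al W$ as the submodule generated by
\[
v=\bigotimes_{j=1}^4(w_1\wedge\dots\wedge w_j)^{\otimes(\al_j-\al_{j+1})}\in\bigotimes_{j=1}^4(\Lambda^jW)^{\otimes(\al_j-\al_{j+1})}.
\]
For $j\le3$ the number of factors $\Lambda^jW$ is even, and we contract them in pairs using the invariant form induced on $\Lambda^jW$. On each of the $\al_4$ factors $\Lambda^4W$ we apply $w_1\wedge\dots\wedge w_4\mapsto1$. The resulting linear form transforms by $\det^{\al_4}=\det^e$ and takes the value $1$ at $v$.
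\end{proof}

\begin{proof}[Proof of Theorem B]
Let $U=\C^2$, with a non-zero alternating form $\omega$, and give $W=U\otimes U$ the non-degenerate symmetric form $\omega\otimes\omega$. The map $\SL(U)\times\SL(U)\to\SO(W)$ is onto, since its kernel is finite and both groups are connected of dimension $6$. The interchange $\tau$ of the two factors of $W$ lies in $\Or(W)$. It has determinant $-1$, because its $(-1)$-eigenspace is a line.

The $\SL(U)$-module $\Sch_{(a,b)}U$ is irreducible of dimension $a-b+1$, so the $S_n$-module $V=(U^{\otimes n})^{\SL(U)}$ affords $[k,k]$. Regrouping $W^{\otimes n}$ as $U^{\otimes n}\otimes U^{\otimes n}$, we obtain
\[
(W^{\otimes n})^{\SO(W)}=V\otimes V,
\]
and $\tau$ acts on this space by interchanging the two copies of $V$. Hence $S^2V$ and $A^2V$ are the subspaces of $W^{\otimes n}$ on which $\Or(W)$ acts trivially and by $\det$, respectively. Schur--Weyl duality for $W$ and Lemma~\ref{lem:orth} now give both decompositions. Finally, the difference of their degrees is $\dim V$, which is the $k$-th Catalan number.
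\end{proof}

\end{document}
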